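\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{situation}[theorem]{Situation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\shU}{\mathcal{U}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\shW}{\mathcal{W}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\len}{\operatorname{length}}
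\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ehk}{e_{\rm HK}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Slope resolutions and tight closure]
{Slope resolutions in higher dimension and applications to tight closure and Hilbert-Kunz problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider homogeneous primary ideals in graded domains of any dimension
which admit, on an alteration, a resolution by twisted numerically flat bundles.
Their Hilbert-Kunz multiplicities modulo $p$ converge, with error $O(1/p)$,
to a rational number given by the slopes of the resolution, and the
largest slope yields a degree bound for tight closure.
We construct such resolutions from Dunkl connections.
This determines the limit $F$-signature function of every irreducible complex
reflection arrangement and the limit Hilbert-Kunz multiplicities of the
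cyclic covers branched along it.
\end{abstract}

\maketitle

\section*{Introduction}

Brenner showed in \cite{brennerslope} that the tight closure of a homogeneous
primary ideal in a two-dimensional graded ring is governed by the slopes of
its sheaf of relations. The same slopes compute the Hilbert-Kunz
multiplicity \cite{brennerhk}, and Trivedi proved that the Hilbert-Kunz
multiplicities of the reductions modulo $p$ converge as $p \ra \infty$
\cite{trivedimodp}.

In higher dimension it is not known whether this limit exists, nor which
data in characteristic zero should compute it. It is known for special
rings such as diagonal hypersurfaces and simple singularities, see
\cite{gesselmonsky}, \cite{cstz} and \cite{castillo}. For the convergence of
$F$-thresholds of parameter ideals see \cite{rodriguezschwede}.

In this paper we extend the slope method to a class of ideals in every
dimension. The role of semistable bundles of degree zero is taken by
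numerically flat bundles, and the sheaf of relations is replaced by a whole
complex, which we call a slope resolution.

In section \ref{sectionflat} we show that the Frobenius pull-backs of a
numerically flat bundle have almost the cohomology of a trivial bundle,
uniformly in $p$. This rests on Langer's boundedness theorem and on a
regularity argument of Arapura. Strong semistability is not needed.
Slope resolutions are defined in section \ref{sectionresolution}.
In section \ref{sectionhk} we prove that an ideal with such a resolution has
a limit Hilbert-Kunz density function and a rational limit Hilbert-Kunz
multiplicity (Theorem \ref{hk}). Section \ref{sectioninclusion} gives the
inclusion bound for tight closure and a condition for it to be
asymptotically sharp (Theorem \ref{inclusion}).

In section \ref{sectionlink} we obtain slope resolutions for ideals with
$d+1$ generators in dimension $d$ from a single numerically flat bundle,
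and in section \ref{sectionexamples} we construct such bundles.
Here is a typical result. Let $Q$ be the reduced equation of the $a$ mirrors of an
irreducible complex reflection group of rank $d \geq 2$, and let
$R=\CC[x_1, \ldots ,x_d,z]/(z^a-Q)$. Then
$$ \ehk(R_p) = a \Big( 1- \Big(1-\frac{1}{d}\Big)^d \Big) + O(1/p) \, ,$$
and the degree from which on $(R_+^{[q]})^*$ contains everything, divided by
$q$, tends to $d-1+1/d$ as first $q$ and then $p$ tend to infinity.

These results do not settle the general convergence problem, nor Miyaoka's
problem on strongly semistable reduction discussed in \cite{brennerslope}.
A slope resolution always exists in the two-dimensional setting of
\cite{brennerslope}, but from dimension three on its existence is a
hypothesis, which we verify only for the examples given below.

\section{Frobenius pull-backs of numerically flat bundles}
\label{sectionflat}

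A vector bundle on a smooth complex projective variety is
{\em numerically flat} if it is slope semistable for some ample class and its
rational Chern classes vanish. Equivalently, it has a filtration by subbundles
with unitary flat quotients, see \cite[Theorem 2]{simpson} and
\cite[Theorem 1.18]{dps}. Hence the notion is independent of the ample class and is
preserved by duals, exterior powers and pull-backs.

\begin{situation}
\label{flatsit}
Let $Y$ be a smooth connected complex projective variety of dimension
$n \geq 1$ and let $L$ be a semiample and big line bundle. Fix a very ample
$A$ such that $A \otimes L$ is very ample, and fix finitely many numerically
flat bundles on $Y$.

We spread out all data over a finitely generated $\ZZ$-algebra
$D \subset \CC$. A statement holds {\em for $p \gg 0$} if, after enlarging and
localizing $D$, it holds on the geometric fiber over every closed point of
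$\operatorname{Spec} D$. Here $p$ is the characteristic of the fiber. We use the
same letters for the reductions, sometimes with an index $p$.

The letter $q \geq p$ denotes a power of $p$, and $\shE^{(q)}$ is the
corresponding Frobenius pull-back. A fiber is called {\em good} if the given
bundles are strongly semistable on it with respect to $A$. We put
$$ b=1 \mbox{ on a good fiber,} \qquad b=q/p \mbox{ on any other fiber.} $$
Unless stated otherwise, all constants, including those in $O(\cdot)$, are
independent of the fiber, of $q$ and of the twists.
\end{situation}

\begin{lemma}
\label{linebundles}
Let $M$ be a line bundle on $Y$.
\begin{enumerate}
\item[(i)] If $Z \subseteq Y$ is smooth and closed, then for $p \gg 0$ and all $i,m,k$
$$h^i(Z, M \otimes L^m \otimes A^k) = O\big((1+|m|+|k|)^{\dim Z}\big) \, .$$
\item[(ii)] There is a $k_0$ such that for $p \gg 0$ we have
$H^i(Y, M \otimes L^m \otimes A^k)=0$ whenever $i>0$, $m \geq 0$ and $k \geq k_0$.
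\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $\dim Z$, the case of dimension $0$ being clear. Choose
smooth divisors on $Z$ in the classes $A$ and $A \otimes L$. Twisting by one
of these bundles changes $h^i$ by at most the sum of two cohomology dimensions on
the divisor. We reach $L^m \otimes A^k$ in at most $2|m|+|k|$ such steps.

(ii) Let $L^u$ be globally generated, and embed $Y$ by $L^u$ and $A$ into a
product of two projective spaces. Resolve each $M \otimes L^j$, $0 \leq j<u$,
to the left by sums of line bundles on this product, and keep as many terms as
its dimension. These sequences remain exact for $p \gg 0$. A line bundle of
nonnegative bidegree on the product has no higher cohomology in any
characteristic. This gives the claim for $m \geq m_0$ and large $k$, with
bounds independent of $p$. For the finitely many remaining $m$ argue in the same
way with the embedding given by $A$ alone.
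\end{proof}

Let $\shE$ be one of the given bundles or the dual of one, and let $r$ be its
rank. Intersection numbers are constant in the family, and Frobenius
multiplies ${\rm ch}_k$ by $q^k$. So Riemann-Roch gives
\begin{equation}
\label{euler}
\chi(\shE^{(q)} \otimes L^m \otimes A^k) = r \, \chi(L^m \otimes A^k) \, .
\end{equation}

\begin{lemma}
\label{boundedres}
For $p \gg 0$ and every $q$ there is an exact sequence
$$ \shP_n \lra \cdots \lra \shP_0 \lra \shE^{(q)} \lra 0 \, , \qquad
\shP_j= (A^{-bc_j})^{\oplus r_j} \, ,$$
where the integers $c_j, r_j \geq 0$ are bounded by a constant.
\end{lemma}

\begin{proof}
Semistability is open \cite{maruyama}, so $\shE_p$ is semistable for $p \gg 0$.
Choose $u \geq 0$ such that $T_Y \otimes A^u$ is globally generated. Then
$$\mu_{\max}(\shE^{(p)}) - \mu_{\min}(\shE^{(p)}) \leq (r-1)\, u \, (A^n) \, ,$$
see \cite{shepherdbarron} and \cite[\S 2]{langer}.
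By Langer's boundedness theorem \cite[\S 4]{langer}, the vector bundles on the
geometric fibers of our family which have a fixed Hilbert polynomial and
bounded $\mu_{\max}$ form a bounded family. By (\ref{euler}) there is thus a
$\rho \geq 0$ such that $\shE^{(p)}$ is $\rho$-regular with respect to $A$ on
every fiber, and such that all $\shE^{(q)}$ are $\rho$-regular on the good fibers.

We continue as in \cite[\S 3]{arapura}. Let $\shW$ be one of these
$\rho$-regular bundles, and let $\rho_0 \geq 1$ bound the regularity of $\O_Y$
on all fibers. The evaluation map
$H^0(\shW \otimes A^\rho) \otimes A^{-\rho} \ra \shW$ is surjective, and the
rank of its source is determined by the Hilbert polynomial. The kernel is
locally free with a fixed Hilbert polynomial. By Mumford's theorem and the long
exact sequence it is $(\rho+\rho_0)$-regular. Repeating this step we get the
sequence with $b=1$ for $\shW$. On a fiber which is not good we take
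$\shW=\shE^{(p)}$ and pull the sequence back under the remaining Frobenius
powers, which are flat.
\end{proof}

\begin{proposition}
\label{cohomology}
For every sufficiently large integer $c$ the following hold for $p \gg 0$.
Put $\epsilon = b\,(b+|m|)^{n-1}$.
\begin{enumerate}
\item[(i)] $H^i(\shE^{(q)} \otimes L^m \otimes A^{bc})=0$ for $m \geq 0$ and $i>0$.
\item[(ii)] $h^i(\shE^{(q)} \otimes L^m) =O(\epsilon)$ for $m \geq 0$ and $i>0$.
\item[(iii)] $h^i(\shE^{(q)} \otimes L^m) =O(\epsilon)$ for $m<0$ and $i<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be $\O_Y$ or $\omega_Y$, let $m \geq 0$ and set
$\shG=\shE^{(q)} \otimes M \otimes L^m$. Take $c \geq k_0+\max c_j$. By Lemmas
\ref{linebundles}(ii) and \ref{boundedres} the bundle $\shG \otimes A^{bc}$ has no
higher cohomology. This proves (i).

Let $Z \in |A|$ be smooth. The sequence of Lemma \ref{boundedres} stays exact on
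$Z$, since all its kernels are locally free. Lemma \ref{linebundles}(i) gives
$h^j(Z,\shG \otimes A^k)=O((b+m)^{n-1})$ for $0 \leq k \leq bc$ and all $j$. Hence
$$ h^i(\shG) \leq h^i(\shG \otimes A^{bc})
+ \sum_{k=1}^{bc} h^{i-1}(Z, \shG \otimes A^k) = O(\epsilon) $$
for $i>0$. With $M=\O_Y$ this is (ii). With $M=\omega_Y$ and $\shE^\vee$ in place
of $\shE$ it gives (iii) by Serre duality.
\end{proof}

\section{Slope resolutions}
\label{sectionresolution}

\begin{situation}
\label{ringsit}
Let $R=\bigoplus_{m \geq 0} R_m$ be a finitely generated graded domain of
dimension $d=n+1 \geq 2$ with $R_0=\CC$ and $R_m \neq 0$ for $m \gg 0$.
A {\em model} of $R$ consists of $Y$ and $L$ as in \ref{flatsit}, an integer
$N \geq 1$ and a finite graded inclusion
$$ R \subseteq S= \bigoplus_{m \geq 0} H^0(Y,L^{Nm}) \, .$$
We write $\O(\nu)=L^{N\nu}$ for $\nu \in \frac{1}{N}\ZZ$. Let $\gamma$ be the
rank of $S$ over $R$ and put $\delta=N^n (L^n)/\gamma$. If $R$ is
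standard-graded, then $\delta$ is its multiplicity.
\end{situation}

Since $L$ is semiample, the modules $\bigoplus_{m \geq 0} H^i(Y,L^{Nm})$ are
finite over a finitely generated algebra, also after spreading out. By generic
freeness, $S_p$ is therefore the section ring of the fiber for $p \gg 0$.

\begin{definition}
\label{defres}
Let $I \subset R$ be an $R_+$-primary ideal with homogeneous generators
$f_1, \ldots ,f_s$ of degrees $d_1, \ldots ,d_s$. A {\em slope resolution} of $I$
is an exact sequence of vector bundles on a model,
$$ 0 \lra \shF_d \lra \cdots \lra \shF_2 \lra \shF_1=\bigoplus_k \O(-d_k)
\stackrel{(f_k)}{\lra} \shF_0=\O_Y \lra 0 \, ,$$
with the following property. Each $\shF_i$ has an increasing filtration whose
successive quotients are $\shE_{ij}(-\nu_{ij})$, where $\shE_{ij}$ is numerically
flat of rank $r_{ij}$ and $0 \leq \nu_{i1} < \nu_{i2} < \ldots$.

We call the $\nu_{ij}$ the {\em slopes} and denote the largest by $\nu_{\max}$.
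With $t_+=\max(t,0)$ we set
$$ \Phi(t)= \frac{\delta}{n!} \sum_{i,j} (-1)^i \, r_{ij} \, (t-\nu_{ij})_+^n \, .$$
From now on the word good refers to the bundles $\shE_{ij}$.
\end{definition}

The Chern character of an exact complex vanishes. Since $(L^n)>0$, this gives
\begin{equation}
\label{chernzero}
\sum_{i,j} (-1)^i \, r_{ij} \, (t-\nu_{ij})^n=0 \quad \mbox{for all } t \, .
\end{equation}
So $\Phi$ is a Lipschitz function with support in $[0,\nu_{\max}]$.

\begin{example}
Let $R$ be normal and standard-graded of dimension two. Pass to a finite cover of
the curve $\operatorname{Proj} R$ on which $\O(1)$ has a root of sufficiently
divisible order. The sheaf of relations, with its Harder-Narasimhan filtration, is
then the term $\shF_2$ of a slope resolution. In the notation of
\cite{brennerslope} its largest slope is $\mu_{\max}(f_1, \ldots ,f_s)/\delta$.
\end{example}

\section{Applications to Hilbert-Kunz multiplicities}
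\label{sectionhk}

Recall that $\ehk(I_p)=\lim_q q^{-d}\len(R_p/I^{[q]})$. The first formula below says
that $\Phi$ is the limit of Trivedi's density functions \cite{trivedidensity}.

\begin{theorem}
\label{hk}
Suppose that $I$ has a slope resolution. Then for $p \gg 0$, all $q$ and all $m$,
$$ \dim \, (R_p/I^{[q]})_m = q^n \, \Phi(m/q) + O(bq^{n-1}) \, .$$
In particular
$$ \ehk(I_p) = \frac{\delta}{d!} \sum_{i,j} (-1)^{d-i} \, r_{ij} \, \nu_{ij}^d + O(1/p) \, ,$$
and on a good fiber this holds without the error term.
\end{theorem}

\begin{proof}
Since $I$ contains a power of $R_+$ and $I^{sq} \subseteq I^{[q]}$, there is a
constant $T \geq \nu_{\max}$ with $R_m \subseteq I^{[q]}$ for $m \geq Tq$. So we
only need to consider $m=O(q)$. Write $\epsilon=bq^{n-1}$.

We first treat $S$. The complex $\shG_i=\shF_i^{(q)}(m)$ is exact, and $\shG_i$ has a
filtration with quotients $\shE_{ij}^{(q)}(m-q\nu_{ij})$. Proposition \ref{cohomology} gives
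\begin{equation}
\label{middle}
h^k(\shG_i)=O(\epsilon) \quad \mbox{for } 0<k<n \, .
\end{equation}
Let $\shG_i' \subseteq \shG_i$ be the step of the filtration formed by the
quotients with $q\nu_{ij} \leq m$. By the same proposition, both
$h^0(\shG_i/\shG_i')$ and the higher cohomology of $\shG_i'$ are $O(\epsilon)$.
With (\ref{euler}) we get
\begin{equation}
\label{sections}
h^0(\shG_i)=\chi(\shG_i')+O(\epsilon)
= \frac{\gamma\delta}{n!} \sum_j r_{ij} \, (m-q\nu_{ij})_+^n +O(\epsilon) \, .
\end{equation}

Consider the complex $C_i=H^0(Y,\shG_i)$. We have $H_0(C)=(S/I^{[q]}S)_m$. The
hypercohomology spectral sequence of $\shG_\bullet$ converges to zero, so
$$ \dim H_i(C) \leq \sum_{k \geq 1} h^k(\shG_{i+k+1}) \, .$$
The complex ends at $d=n+1$. For $i \geq 1$ only the values $k \leq n-1$ therefore
occur in this sum, and $\dim H_i(C)=O(\epsilon)$ by (\ref{middle}). The Euler
characteristic of $C$, computed from (\ref{sections}), now gives
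$$ \dim \, (S/I^{[q]}S)_m = \gamma \, q^n \, \Phi(m/q)+O(\epsilon) \, .$$

To pass to $R$, choose graded $R$-linear injections $R(-u)^\gamma \ra S$ and
$S \ra R(v)^\gamma$. They exist because $R_m \neq 0$ for $m \gg 0$. Their cokernels
have dimension at most $n$, and their Hilbert functions are unchanged for
$p \gg 0$. Tensoring with $R/I^{[q]}$ we find, up to errors $O(q^{n-1})$,
$$ \dim \, (S/I^{[q]}S)_{m+u} \leq \gamma \dim \, (R/I^{[q]})_m
\leq \dim \, (S/I^{[q]}S)_{m-v} \, .$$
Since $\Phi$ is Lipschitz, the first formula follows.

Summing over $m$ we get $\len(R/I^{[q]})=q^d \int \Phi +O(bq^n)$.
For all $t \geq \nu_{\max}$ we have
$\int \Phi = \frac{\delta}{d!} \sum (-1)^i r_{ij}(t-\nu_{ij})^d$.
So this polynomial in $t$ is constant, and we may evaluate it at $t=0$.
\end{proof}

\section{Applications to tight closure: inclusion bounds}
\label{sectioninclusion}

Throughout this section $I$ has a slope resolution.

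\begin{lemma}
\label{multiplier}
There is a homogeneous $0 \neq h \in R$ such that, for $p \gg 0$ and all $q$,
$h^b R_m \subseteq I^{[q]}$ for all $m \geq q\nu_{\max}$.
\end{lemma}

\begin{proof}
By Proposition \ref{cohomology}(i), no term of the exact complex
$\shF_\bullet^{(q)}(m) \otimes A^{bc}$ has higher cohomology. Hence the map
$$ \bigoplus_k H^0(\O(m-qd_k) \otimes A^{bc}) \stackrel{(f_k^q)}{\lra}
H^0(\O(m) \otimes A^{bc}) $$
is surjective. Choose nonzero sections $\sigma$ of $A^c$ and $\tau$ of
$\O(u) \otimes A^{-c}$. The latter exists for some integer $u$ since $L$ is big.
Then $(\sigma\tau)^b S_m \subseteq I^{[q]}S$.

Take a homogeneous $0 \neq h_1 \in R \cap \sigma\tau S$ and a graded $R$-linear map
$S \ra R(v)$ which sends $1$ to some $h_2 \neq 0$. Applying this map we get
$h_2h_1^bR_m \subseteq I^{[q]}$. So $h=h_1h_2$ works. All choices were made in
characteristic zero, and $h$ stays nonzero for $p \gg 0$.
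\end{proof}

On a fiber which is not good the multiplier $h^b$ depends on $q$. In part (ii) of
the next theorem we absorb it at the cost of a small increase in the degree.

\begin{theorem}
\label{inclusion}
The following hold for $p \gg 0$.
\begin{enumerate}
\item[(i)] On a good fiber, $R_{\geq \nu_{\max}} \subseteq I^*$.
\item[(ii)] Suppose that $I$ contains a system of parameters $x_1, \ldots ,x_d$ of
degree $e$, and put $\nu=\max(\nu_{\max},(d-1)e)$. There is a constant $C$ such that
on every fiber and for every $q$
$$ R_m \subseteq (I^{[q]})^* \quad \mbox{for } m \geq (\nu+C/p)\,q \, .$$
Moreover $R_{>\nu} \subseteq I^*$.
\item[(iii)] Suppose that $\sum_{\nu_{ij}=\nu_{\max}} (-1)^i r_{ij} \neq 0$, and fix
$t<\nu_{\max}$. If $p$ is large in terms of $t$ and $q \gg 0$, then
$R_m \not\subseteq (I^{[q]})^*$ for some $m \geq tq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{multiplier} with $b=1$.

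(ii) Let $P \subseteq R$ be the polynomial ring generated by the $x_i$. Replacing $h$
by a multiple we may assume $h \in P$. Choose homogeneous elements $y_j \in R$ and
$0 \neq c_0 \in P$ with $c_0R \subseteq \sum_j Py_j$.

The algebra $B=P/(x_1^q, \ldots ,x_d^q)$ is Gorenstein with socle degree
$\sigma=de(q-1)$. Hence multiplication by $h^b$ from $B_k$ to $B_{k+b \deg h}$ is dual to
multiplication by $h^b$ from $B_{\sigma-k-b \deg h}$ to $B_{\sigma-k}$. The latter map is
injective if $\sigma-k<eq$, because $B$ agrees with $P$ in these degrees. So the
former map is surjective for $k \geq (d-1)eq$.

Now let $f \in R_m$ with $m \geq q\nu+b \deg h+\max_j \deg y_j$, and write
$c_0f=\sum_j p_jy_j$ with homogeneous $p_j \in P$. By the previous paragraph each $p_j$ is
a multiple of $h^b$ in $B$. Thus $c_0f \equiv h^bf'$ modulo $I^{[q]}$, where
$\deg f' \geq q\nu$. Lemma \ref{multiplier} gives $c_0f \in I^{[q]}$.

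Put $C=\deg h+1$. If $\deg f \geq (\nu+C/p)q$, then this applies to $f^{q'}$ and
$I^{[qq']}$ for $q' \gg 0$, so $f \in (I^{[q]})^*$. The same argument works with $1$ in
place of $q$. Since degrees are integers, it gives $R_{>\nu} \subseteq I^*$ for large $p$.

(iii) We have $\Phi \geq 0$ by Theorem \ref{hk}. By (\ref{chernzero}), $\Phi$ is a nonzero
multiple of $(\nu_{\max}-u)^n$ for $u$ slightly below $\nu_{\max}$. So
$\int_t^\infty \Phi>0$. For large $p$, Theorem \ref{hk} then shows that the part of
$R/I^{[q]}$ in degrees $\geq tq$ has length at least a positive multiple of $q^d$.

On the other hand, let $c_1$ be a test element on the fiber. Then
$$ \len\big((I^{[q]})^*/I^{[q]}\big) \leq \len\big((I^{[q]}:c_1)/I^{[q]}\big)
= \len\big(R/(I^{[q]},c_1)\big) \, .$$
On the given fiber this grows at most like $q^{d-1}$.
\end{proof}

\begin{remark}
The degree $\nu$ itself cannot be included in the last statement of (ii), even in
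dimension two. This is shown by the example of Brenner and Katzman
\cite{brennerkatzman}.
\end{remark}

\section{Ideals with $d+1$ generators}
\label{sectionlink}

The next construction is the mapping cone of liaison theory \cite{peskineszpiro},
with one free module replaced by a numerically flat bundle.

\begin{theorem}
\label{link}
In Situation \ref{ringsit} let $x_1, \ldots ,x_d \in R_e$ be a system of parameters. Let
$\shE$ be a numerically flat bundle of rank $d$ with trivial determinant, let
$\mu \in \frac{1}{N}\ZZ$ with $0<\mu<e$, and let
$$\varphi: \shE(\mu) \lra \O(e)^{d}$$
be an injective map whose image contains the section $x=(x_1, \ldots ,x_d)$. Suppose that
$g=\det \varphi$ lies in $R$, and put $I=(x_1, \ldots ,x_d,g)$.

Then $I$ has a slope resolution with $\nu_{\max}=de-\mu$. For $p \gg 0$ we have
$$ \ehk(I_p)=\delta \, (e^d-\mu^d)+O(1/p) \qquad \mbox{and} \qquad
R_{>de-\mu} \subseteq I^* \, .$$
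Parts {\rm (ii)} and {\rm (iii)} of Theorem \ref{inclusion} both apply, with $\nu=\nu_{\max}$.
\end{theorem}

\begin{proof}
Put $\shV=\shE(\mu)$ and $\shU=\O(e)^d$, and write $x=\varphi(s)$. The section $x$ has no
zero on $Y$, so $s$ has none. Hence the Koszul complexes
$(\bigwedge^\bullet \shV, \wedge s)$ and $(\bigwedge^\bullet \shU, \wedge x)$ are exact, and
$\bigwedge^\bullet \varphi$ is a map between them. Its cone is exact. After twisting by
$\O(-de)$ it has the terms
$$ \Big( \bigwedge^{d-i} \shU \oplus \bigwedge^{d-i+1} \shV \Big)(-de) \, ,
\qquad 0 \leq i \leq d+1 \, .$$
Since $\bigwedge^0 \varphi$ is the identity, we may cancel $\bigwedge^0 \shV$ against
$\bigwedge^0 \shU$. The resulting complex has length $d$, and its first map is given by
the $x_i$ and $g$, up to signs. So it is a slope resolution.

In homological degree $i$ it has the slope $ie$ with rank $\binom{d}{i}$ if $i \leq d-1$,
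and the slope $d(e-\mu)+(i-1)\mu$ with rank $\binom{d}{i-1}$ if $1 \leq i \leq d$. The
largest slope is $de-\mu>(d-1)e$, and it occurs only for $i=d$. This gives the
statements on tight closure.

If we put back the two cancelled terms, the sum in Theorem \ref{hk} becomes
$$ \sum_{i=0}^d (-1)^{d-i} \binom{d}{i} \Big( (ie)^d-\big(d(e-\mu)+i\mu\big)^d \Big)
= d! \, (e^d-\mu^d) \, . \qedhere $$
\end{proof}

\section{Examples from reflection arrangements}
\label{sectionexamples}

We use the Dunkl systems of Couwenberg, Heckman and Looijenga \cite{chl}.

\begin{situation}
\label{dunklsit}
Let $V$ be a hermitian space of dimension $d \geq 2$. Let $\shA$ be a finite set of linear
hyperplanes $H=\ker \alpha_H$ with rational weights $\kappa_H>0$. Denote by $\pi_H$ the
orthogonal projection onto $H^\perp$. For an intersection $X$ of members of $\shA$ put
$$ T_X=\sum_{H \supseteq X} \kappa_H \pi_H \, .$$
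We make two assumptions.
\begin{enumerate}
\item[(a)] For all $X$ and all $H \supseteq X$, the line $H^\perp$ is preserved by $T_X$.
\item[(b)] There is no subspace $0 \neq U \neq V$ such that every $H^\perp$ lies in $U$ or in
$U^\perp$.
\end{enumerate}
Then $\sum_H \kappa_H\pi_H$ is a scalar, namely $\kappa=\frac{1}{d}\sum_H \kappa_H$. We
suppose that $\kappa<1$.

Let $m_0$ be the least common denominator of the $\kappa_H$. Let $P=\CC[x_1, \ldots ,x_d]$ be
the coordinate ring of $V$, and consider the domain
$$ R=P[g]\Big/\Big(g^{m_0}-\prod_H \alpha_H^{m_0\kappa_H}\Big) \, .$$
We grade it by $\deg x_i=e$ and $\deg g=ed\kappa$, where $e$ is the denominator of $d\kappa$.
\end{situation}

The operator $T_X$ is hermitian with kernel $X$, and its eigenvalues lie in $[0,\kappa]$.
They are rational, since by (a) the trace on each eigenspace is a sum of weights.

\begin{example}
\label{dunklexamples}
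(1) Let $\shA$ be the set of mirrors of an irreducible finite unitary reflection group,
with invariant weights. A reflection in $H \supseteq X$ commutes with $T_X$, which gives (a).
Irreducibility gives (b).

(2) Let $a_0, \ldots ,a_d$ be positive rational numbers, and give
$V=\{\sum a_iz_i=0\} \subset \CC^{d+1}$ the form $\sum a_i|z_i|^2$. The hyperplanes $z_i=z_j$
with weights $a_i+a_j$ satisfy (a) and (b), with $\kappa=\sum a_i$. These are the
Lauricella systems of \cite{chl}.
\end{example}

The bundle in the next proof comes from the Dunkl connection of \cite{chl}. It corresponds to
the parabolic bundle of a weighted arrangement, whose stability was studied by de Borbon and
Panov \cite{borbonpanov}. We include the argument needed here.

\begin{proposition}
\label{dunklbundle}
In Situation \ref{dunklsit}, the ideal $(x_1, \ldots ,x_d,g) \subset R$ satisfies the
hypotheses of Theorem \ref{link} on a suitable model, with $\mu=e(1-\kappa)$.
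\end{proposition}

\begin{proof}
{\em Step 1: the bundle.}
Let $\PP$ be the space of lines in $V$. Blow up the linear subspaces given by the
intersections $X \neq 0$, in order of increasing dimension. We get a smooth variety
$\tilde{\PP}$ with a simple normal crossing boundary $\sum D_X$ \cite{deconciniprocesi}.

Let $M$ be a multiple of $e$ and of the denominators of $\kappa$ and of all eigenvalues of all
$T_X$. By Kawamata's covering lemma \cite[Theorem 1-1-1]{kmm} there is a finite Galois cover
$Y \ra \tilde{\PP}$, with group $G$, such that $Y$ is smooth, the preimage of the boundary has
simple normal crossings, and all ramification indices over the boundary are divisible by $M$.
Let $\rho:Y \ra \PP$ be the composite map. Fix $H_0 \in \shA$ and put $L=\O_Y(\rho^*H_0/M)$ and
$N=M/e$. Then $\O(e)=\rho^*\O_\PP(1)$.

By (a) the connection
$$ \nabla={\rm d}-\sum_H \kappa_H \pi_H \, {\rm d}\log(\alpha_H/\alpha_{H_0}) $$
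on the trivial bundle with fiber $V$ is flat \cite[\S 2]{chl}. Its pull-back to $Y$ has
logarithmic poles, and the residues have integral eigenvalues. So the local monodromies are
unipotent. Let $\shE$ be Deligne's canonical extension with nilpotent residues
\cite[II.5]{deligne}. It is $G$-equivariant, and its rational Chern classes vanish
\cite[Appendix B]{esnaultviehweg}.

\smallskip
{\em Step 2: the map and the section.}
We compare $\shE$ with $\Lambda=V \otimes L^{M\kappa}$. They agree outside the boundary.
Consider the local ring of a prime divisor over $D_X$, with uniformizer $z$ and ramification
index $w$. Choose local coordinates on $\tilde{\PP}$ with $D_X=\{y=0\}$, and put
$\theta=y\,\partial/\partial y$. In a frame of $\Lambda$ coming from $V$ we have
$$ \nabla_\theta=\theta-T_X+y \cdot (\mbox{regular matrix})+z \cdot (\mbox{regular scalar}) \, .$$
So $\nabla_\theta$ preserves $\Lambda$ and also the sublattice
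$\Lambda'=(X \oplus yX^\perp) \otimes L^{M\kappa}$. Its eigenvalues modulo $z$ are $\leq 0$ on
$\Lambda$ and $0$ on $\shE$. On $\Lambda'$ they are $0$ and the numbers $1-\lambda>0$, where
$\lambda$ runs through the nonzero eigenvalues of $T_X$.

If the identity, viewed as a map between two such lattices, has a pole of order $k>0$, then its
leading term shows that $k/w$ is an eigenvalue on the target minus an eigenvalue on the source.
Therefore
$$ \Lambda' \subseteq \shE \subseteq \Lambda \, .$$
The same computation on determinants shows that $\Lambda/\shE$ has length
$w \tr T_X=w\sum_{H \supseteq X} \kappa_H$.

Twisting by $\O(\mu)=L^{M(1-\kappa)}$, we obtain an injection
$\varphi:\shE(\mu) \ra V \otimes \O(e)$ whose determinant has the divisor
$\sum \kappa_H\rho^*H$. The $X^\perp$-component of the tautological section $x$ vanishes along
$D_X$. So $x$ lies in $\Lambda'(\mu)$ at every boundary divisor, and hence in $\shE(\mu)$.

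If $X=H$ is a hyperplane, then $\Lambda/\Lambda'$ is cyclic. In this case we conclude that
\begin{equation}
\label{lattice}
\shE=\{u \in \Lambda: \ z^{w\kappa_H} \mbox{ divides } \alpha_H(u)\} \, .
\end{equation}

\smallskip
{\em Step 3: semistability.}
Let $\shT \subset \shE$ be a saturated $G$-invariant subsheaf of rank $r$, $0<r<d$. Its generic
fiber descends to $\PP$ and defines a saturated subsheaf $\shS \subset V \otimes \O_\PP$. Let
$\shA'$ be the set of those $H$ for which $\alpha_H:\shS \ra \O_\PP$ vanishes along $H$. We
measure degrees on $Y$ with $\rho^*\O_\PP(1)$ and divide by $\deg \rho$. Divisors contracted by
$\rho$ do not contribute, so (\ref{lattice}) gives
$$ \deg \shT \leq \deg \shS+r\kappa-\sum_{H \notin \shA'} \kappa_H \, .$$

Let $k$ be the generic rank of the forms $\alpha_H$, $H \in \shA'$, on $\shS$. Complete $k$
independent ones by further linear forms to an injection $\shS \ra \O_\PP^r$. Its determinant
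vanishes on $k$ distinct hyperplanes, so $\deg \shS \leq -k$.

In a general fiber of $\shS$, the common kernel $U$ of the $\alpha_H$, $H \in \shA'$, has
dimension $r-k$. With the orthogonal projection $\pi_U$ onto $U$ we find
$$ \kappa(r-k)=\sum_H \kappa_H \tr(\pi_H\pi_U) \leq \sum_{H \notin \shA'} \kappa_H \, .$$
Altogether $\deg \shT \leq -k(1-\kappa) \leq 0$. Equality would force $k=0$ and would force every
$H^\perp$ to lie in $U$ or in $U^\perp$. This contradicts (b). Hence
$c_1(\shT) \cdot L^{n-1} \leq -1$.

Let $A$ be the pull-back of an ample class on $\tilde{\PP}$. Since $\shE$ embeds into a sum of
copies of a line bundle, the numbers $c_1(\shT) \cdot L^iA^{n-1-i}$ are bounded above
independently of $\shT$. So for a small rational $\eta>0$, all these $\shT$ have negative degree
with respect to $L+\eta A$. The maximal destabilizing subsheaf for this ample class is
$G$-invariant. Thus $\shE$ is semistable, and therefore numerically flat.

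\smallskip
{\em Step 4: the model.}
The divisor of $\det \varphi$ shows that $(\det \shE)^{m_0}$ is trivial. Replace $Y$ by a
connected \'etale cover on which $\det \shE$ is trivial. After scaling, the $m_0$-th power of
$\det \varphi$ is $\prod \alpha_H^{m_0\kappa_H}$. Then $g \mapsto \det \varphi$ defines a finite
graded inclusion $R \subseteq S$.
\end{proof}

For real numbers $t_H \geq 0$, the $F$-signature of the pair $(P_p,\sum t_HH)$ in the sense of
\cite{bst} is
$$ s\Big(P_p,\sum t_HH\Big)=1-\lim_{q \ra \infty} q^{-d}
\len \Big( P_p\Big/\Big(x_1^q, \ldots ,x_d^q,\prod_H \alpha_H^{\lceil t_Hq \rceil}\Big) \Big) \, .$$
Changing an exponent by one changes the length by at most $q^{d-1}$, so the rounding is irrelevant.

\begin{theorem}
\label{dunkl}
In Situation \ref{dunklsit} put $I=(x_1, \ldots ,x_d,g)$. Then for $p \gg 0$
$$ \ehk(I_p)=m_0\big(1-(1-\kappa)^d\big)+O(1/p) \, , \qquad
s\Big(P_p,\sum \kappa_HH\Big)=(1-\kappa)^d+O(1/p) \, .$$
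Moreover $I^*$ contains all elements of degree greater than $e(d-1+\kappa)$, and this bound is sharp
in the sense of Theorem \ref{inclusion}{\rm (iii)}.
\end{theorem}

\begin{proof}
The ring $R$ has rank $m_0$ over $P$, so $\delta e^d=m_0$. The statements on $I$ now follow from
Proposition \ref{dunklbundle} and Theorem \ref{link}. Put $f=g^{m_0} \in P$. Using the basis
$1,g, \ldots ,g^{m_0-1}$ of $R$ over $P$ we get
\begin{equation}
\label{cyclic}
\len(R/I^{[q]})=\sum_{j=0}^{m_0-1}
\len\big(P/(x_1^q, \ldots ,x_d^q,f^{\lfloor (q+j)/m_0 \rfloor})\big) \, .
\end{equation}
Hence $\ehk(I_p)=m_0\big(1-s(P_p,\sum \kappa_HH)\big)$.
\end{proof}

\begin{corollary}
\label{reflection}
Let $Q$ be the reduced equation, over a number field, of the $a$ mirrors of an irreducible complex
reflection group of rank $d \geq 2$. The following hold as $p \ra \infty$.
\begin{enumerate}
\item[(i)] The functions $s_p(t)=s(P_p,t \operatorname{div} Q)$ converge uniformly on $[0,1]$ to
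$(1-at/d)_+^d$.
\item[(ii)] For every $m \geq 1$, the Hilbert-Kunz multiplicity of $z^m=Q$ at the origin converges to
$m\big(1-(1-\frac{a}{dm})_+^d\big)$.
\item[(iii)] The Hilbert-Kunz multiplicity of $uv=Q$ at the origin converges to
$2-\frac{2d}{(d+1)a}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The lengths involved do not change under extension of the ground field. Moreover, almost all primes
of the number field lie under closed points of $\operatorname{Spec} D$. So Theorem \ref{dunkl} gives
(i) pointwise for rational $t$ with $0<t<d/a$. The $s_p$ are non-increasing with values in $[0,1]$,
and the claimed limit is continuous. Uniform convergence follows.

As in (\ref{cyclic}), the multiplicity in (ii) is $m(1-s_p(1/m))$.

For (iii), grade by $\deg u=1$, $\deg v=-1$ and $\deg x_i=0$. Modulo the $q$-th Frobenius power of
the maximal ideal, the component of degree $i$ is $P/(x_1^q, \ldots ,x_d^q,Q^{q-|i|})$ for $|i|<q$
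and is zero otherwise. So the multiplicity is $2\int_0^1(1-s_p(t))\,dt$, and we conclude by (i).
\end{proof}

\begin{example}
Give all $a$ mirrors the weight $1/a$. Then $\kappa=1/d$, the ring $R=P[z]/(z^a-Q)$ is
standard-graded, and $I=R_+$. Theorem \ref{dunkl} gives the limit Hilbert-Kunz multiplicity
$a(1-(1-1/d)^d)$ and the sharp bound $d-1+1/d$ for the Frobenius powers of $R_+$.
For $d=2$ these are the familiar values $3a/4$ and $3/2$ of a smooth plane curve. For the group $A_3$
we get $38/9$ and $7/3$. For $E_8$ we get $120\,(1-(7/8)^8)$ and $57/8$.

The bound proposed in \cite{brennerslope} for $s$ generators in dimension $d$ is
$\frac{d-1}{s-1}(d_1+\ldots+d_s)$. It is proved to be an inclusion bound under a strong semistability
hypothesis in \cite{brennerlinear}, and improved for generic forms in \cite{brennerfischbacher}.
In our example it equals $d-1/d$. This agrees with the sharp bound for $d=2$ and exceeds it by
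$1-2/d$ in higher dimension.
\end{example}

\end{document}
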